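# Random-Phase Benchmarking of Mølmer–Sørensen Gates with Guaranteed Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a protocol that measures the full two-qubit infidelity of a Mølmer–Sørensen (MS) gate from sequences containing only that gate. The drive phase, shared by both ions, is drawn afresh for every gate. There is no Clifford compilation or inversion, and partially entangling gates are allowed. For a phase-calibrated, maximally entangling gate with average infidelity $r\le1.2\times10^{-3}$, we prove that the estimate has a systematic error of at most $39r^2$, which is below 1.1% of $r$ at $r=2.6\times10^{-4}$. The noise may be coherent, non-unital or different on the two ions. For arbitrary weak Markovian noise, a second-order bound holds up to a unitary change of frame. The estimate is robust to preparation and measurement errors, and the number of shots does not grow as the gate improves.

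## I. Introduction

Reported errors of trapped-ion entangling gates are now near $10^{-4}$ [1–3]. At this level, the auxiliary operations in a benchmark can contribute as much error as the gate under test. A useful benchmark should therefore repeat nothing but that gate, and its own bias should be known.

Clifford randomized benchmarking (RB) [4] and symmetric-subspace RB [5] use single-qubit rotations throughout each sequence. Sutherland *et al.* [1] removed them with subspace leakage error randomized benchmarking (SLERB), which compiles Cliffords on $\{|00\rangle,|11\rangle\}$ from MS gates of different phases. SLERB observes two decays and extrapolates the others. As its authors point out, it therefore does not estimate the fidelity consistently. Its two estimators had mean relative errors of 16% and 22% in their simulations, and some errors are invisible to both.

The missing decays can be measured by character RB [6], or by the lifted RB of Fan and Marceaux [7], who apply it to MS gates by adding gates from a larger group at the ends of each sequence. Both methods return the fidelity of a compiled group element. Dividing by the number of MS gates per element can then be wrong by more than a factor of two (Sec. III A). Channel spectrum benchmarking [8] avoids compilation by repeating one gate, but misses coherent errors that leave the spectrum of that gate unchanged.

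Direct and filtered RB [9–11] sample native gates, and their decay laws are understood for gate-dependent noise. The remaining difficulty is to relate the decays to a physical fidelity [12,13]. Carignan-Dugas *et al.* [14] did so for single-qubit 2-designs, up to a unitary frame, and conjectured the same for higher dimensions. Polloreno *et al.* [15] expand the decay rate in elementary error rates for gate sets that generate a 2-design. MS gates generate no 2-design, because they conserve parity and exchange symmetry.

In this paper we establish this relation for native MS gates, with explicit constants, and turn it into a protocol that we call random-phase benchmarking (RPB). The use of the gate phase as the only control comes from Ref. [1], and the weighting of outcomes comes from filtered RB [10,11]. The work is theoretical, and we report no experiments or simulations.

Section II describes RPB and states its guarantees. Section III compares it with compiled benchmarks and shows which experimental resources are necessary. The Supplementary Information contains the derivations.

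## II. Theory

### A. General overview

#### 1. Gates and noise

Fix an angle $0<\theta\le\pi/2$, and write $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$. With $\sigma_{\phi,j}=X_j\cos\phi+Y_j\sin\phi$, the ideal gate is

$$U_\phi=e^{-i\theta\sigma_{\phi,1}\sigma_{\phi,2}/2}=u_\phi\oplus e^{-i\theta/2}\oplus e^{i\theta/2}.\tag{1}$$

The three blocks act on the even subspace $\mathrm{span}\{|00\rangle,|11\rangle\}$, on $|\Psi^+\rangle$ and on $|\Psi^-\rangle$, where $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. The matrix $u_\phi\in SU(2)$ is a rotation by $\theta$ about the equatorial axis at azimuth $2\phi$. We also write $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$.

The device applies $\tilde{\mathcal U}_\phi=\Lambda_\phi\mathcal U_\phi$, where $\mathcal U_\phi$ is the ideal channel and $\Lambda_\phi$ is any completely positive, trace-preserving two-qubit map. Let $\mathbb E$ average uniformly over $\phi$. The process infidelity and the average gate infidelity [16] are

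$$\epsilon=1-\tfrac1{16}\,\mathbb E\operatorname{Tr}\Lambda_\phi,\qquad r=\tfrac45\epsilon .\tag{2}$$

The ideal gates satisfy $U_\phi=R_\phi U_0R_\phi^\dagger$ with $R_\phi=e^{-i\phi(Z_1+Z_2)/2}$. We call the noise *covariant* if likewise $\Lambda_\phi=\mathcal R_\phi\Lambda_0\mathcal R_\phi^\dagger$. This describes one physical pulse whose phase is set by a frame update, and it places no restriction on $\Lambda_0$.

For covariant noise, insert $e^{-it(Z_1+Z_2)/2}$ before or after the gate, and let $\alpha_{\rm in}$ and $\alpha_{\rm out}$ be the derivatives of $\epsilon$ at $t=0$. Define $\beta_{\rm in}$ and $\beta_{\rm out}$ in the same way using $Z_1-Z_2$. The gate is *phase-calibrated* if its noise is covariant and these four numbers vanish. They do so when the single-ion $Z$ phases have been tuned for the best fidelity.

Throughout, we assume

$$\sqrt\epsilon\le\frac{\Delta}{25},\qquad 
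\Delta=\begin{cases}2s^2&\text{for covariant noise,}\\ s^2&\text{otherwise.}\end{cases}\tag{3}$$

For covariant noise at $\theta=\pi/2$ we have $\Delta=1$, and the condition reads $r\le1.28\times10^{-3}$.

#### 2. Random-phase benchmarking

Fix an integer $m$. One shot at nominal length $l$ has four steps.

1. Set $n=l+k$, where $k$ is the number of heads in $m$ fair coin tosses.
2. Prepare a product state from Table I.
3. Apply $n$ MS gates with independent, uniformly random phases $\phi_1,\dots,\phi_n$.
4. Measure both ions in the $Z$ basis, or both in the $X$ basis, to obtain the value of an observable in Table I.

In software, form the $2\times2$ product $g=u_{\phi_n}\cdots u_{\phi_1}$, and set $\gamma_0=\langle00|g|00\rangle$ and $\gamma_+=\langle\Phi^+|g|\Phi^+\rangle$. For each sector $\nu$, the signal $S_\nu(l)$ is a square matrix. Its $(i,j)$ entry is the mean of the weight $w_\nu$ times observable $i$, given preparation $j$.

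**Table I.** Settings and weights. The coefficients $d_\nu$ enter Eq. (5).

| $\nu$ | Preparations | Observables | $w_\nu$ | $d_\nu$ |
|---|---|---|---|---|
| $0$ | $00,\ 01,\ {++}$ | $1,\ Z_1Z_2,\ X_1X_2$ | $1$ | 1 |
| $1$ | $00$ | $(Z_1+Z_2)/2$ | $2\gamma_0^*\gamma_0-1$ | 3 |
| $2$ | $01$ | $(Z_1-Z_2)/2$ | $e^{in\theta}$ | 2 |
| $3$ | ${++},\ {+-}$ | $(X_1+X_2)/2,\ (X_1-X_2)/2$ | $e^{-in\theta/2}\gamma_+^*$ | 4 |

State preparation and measurement (SPAM) may have arbitrary errors, provided they do not depend on the gate sequence.

### B. Decay model

**Result 1.** *There are square matrices $Q_\nu$, determined by the gates alone, and square matrices $A_\nu,B_\nu$, independent of $l$, such that for all $l\ge0$*

$$\big|[S_\nu(l)-A_\nu Q_\nu^{\,l}B_\nu]_{ij}\big|\le\zeta_m\equiv\frac{136}{s^2}\Big(1-\frac{3s^2}{16}\Big)^m.\tag{4}$$

Matrix decays of this kind are familiar from filtered RB [10,11]. The random length is used here because the odd subspace evolves in the same way for every phase. At $\theta=\pi/2$, choosing $m=200$ gives $\zeta_m<10^{-6}$.

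### C. Estimating average gate fidelities

The quantity that RPB estimates is

$$\epsilon_Q=1-\frac1{16}\sum_\nu d_\nu\operatorname{Re}\operatorname{Tr}Q_\nu .\tag{5}$$

Our main result compares it with the infidelity of a single MS gate.

**Result 2.**

*(i) For a phase-calibrated gate,*

$$|\epsilon_Q-\epsilon|\le 31\,\epsilon^2/\Delta^2.\tag{6}$$

*(ii) For any covariant noise at $\theta=\pi/2$,*

$$\Big|\epsilon_Q-\epsilon-\alpha_{\rm in}\alpha_{\rm out}+\tfrac12(\beta_{\rm in}^2+\beta_{\rm out}^2)\Big|\le15\,\epsilon\sqrt{\alpha_{\rm out}^2+\beta_{\rm in}^2+\beta_{\rm out}^2}+31\epsilon^2.\tag{7}$$

*(iii) Let $\Lambda_\phi$ depend on $\phi$ arbitrarily, with $\epsilon$ below a threshold that depends only on $\theta$. There is a unitary channel $\mathcal W$, within $O(\sqrt\epsilon)$ of the identity, such that the process infidelity $\epsilon_W$ of the gates $\mathcal W^\dagger\tilde{\mathcal U}_\phi\mathcal W$ is $O(\epsilon)$ and satisfies*

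$$|\epsilon_Q-\epsilon_W|\le31\,\epsilon_W^2/\Delta^2 .\tag{8}$$

At $\theta=\pi/2$, Eq. (6) gives $|\tfrac45\epsilon_Q-r|\le39r^2$. The worst-case relative bias is then below 1.1% at $r=2.6\times10^{-4}$, and below 0.4% at $r=8.4\times10^{-5}$. These are the error rates reported in Refs. [1] and [2].

Parts (i) and (ii) refer to the laboratory frame. In part (iii) a choice of frame is unavoidable, since conjugating all gates by $\mathcal W$ cannot be distinguished from a SPAM error [12]. Part (iii) is a counterpart, for MS gates, of the single-qubit result of Ref. [14]. The quadratic terms in part (ii) are analogous to those found for 2-designs in Ref. [15].

### D. Finite-sample estimator

Three lengths suffice, and no curve is fitted. Let $\bar\epsilon\ge\epsilon$ be a known bound that also obeys Eq. (3). Take data at

$$l=0,\qquad l_1=\lfloor 1/(8\sqrt{\bar\epsilon})\rfloor,\qquad l_2=\lceil1/(4\bar\epsilon)\rceil .$$

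From the sample means $\hat S_\nu$, form $M_\nu(l)=\hat S_\nu(l)\hat S_\nu(0)^{-1}$ and $K_\nu=l_1^{-1}\operatorname{Log}M_\nu(l_1)$, using the principal matrix logarithm. The estimator is

$$\hat\epsilon=1-\frac1{16}\sum_\nu d_\nu\left[\frac{\ln|\det M_\nu(l_2)|}{l_2}+\operatorname{Re}\operatorname{Tr}\big(e^{K_\nu}-K_\nu\big)\right].\tag{9}$$

The long sequences measure damping, and the short ones measure coherent rotations before their phases wrap. Equation (9) extends the scalar ratio estimator of Ref. [17]. Determinants were used to remove SPAM in Ref. [18].

**Result 3.** *Suppose that every $S_\nu(0)$ has smallest singular value at least $\sigma>0$. There are constants $C,\xi_0>0$, depending only on $\theta$ and $\sigma$, with the following property. If $\zeta_m\le\xi\le\xi_0$, and each setting and length receives at least $4\xi^{-2}\ln(180/p)$ independent shots, then*

$$|\hat\epsilon-\epsilon_Q|\le C\xi\bar\epsilon\tag{10}$$

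*with probability at least $1-p$.*

The condition on $\sigma$ can be checked from the data. Without errors, the four signals are within $\zeta_m$ of the invertible matrices

$$\begin{pmatrix}1&1&1\\1&-1&0\\0&0&\tfrac12\end{pmatrix},\qquad \frac13,\qquad\frac12,\qquad\frac14\begin{pmatrix}1&0\\0&1\end{pmatrix}.\tag{11}$$

SPAM errors therefore need only be small compared with these entries, and may be far larger than $\epsilon$.

## III. Implications for experiments

### A. Comparison with compiled sequences

Suppose each gate is followed by $e^{-itZ_1Z_2}$. This gate is phase-calibrated and has $\epsilon=\sin^2t$, so Eq. (6) applies.

The error commutes with every MS gate, so a compiled word of $k$ gates has process infidelity $\sin^2kt$. Even if the mean word infidelity is known exactly, dividing it by the mean word length gives

$$\lim_{t\to0}\frac{\overline{\sin^2kt}\,/\,\bar k}{\epsilon}=\frac{\overline{k^2}}{\bar k}\ge\bar k .\tag{12}$$

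For the compilation of Ref. [1], $\bar k=13/6$. Measuring all the decays and keeping this conversion would thus overestimate the error by more than a factor of two.

### B. Required preparations and measurements

Compared with SLERB, RPB adds an optional global $\pi/2$ pulse at each end of the sequence, the preparation of $|01\rangle$, and ion-resolved readout. Errors in these operations count as SPAM. Resources of this kind cannot be avoided.

Let $\Sigma$ be $Z_1Z_2$ or SWAP, and take

$$\Lambda_\phi(\rho)=(1-f)\rho+f\,\Sigma\rho\Sigma .\tag{13}$$

This gate is phase-calibrated, with $\epsilon=f$ or $\epsilon=3f/4$ respectively. Since $\Sigma$ commutes with all MS gates, a sequence with ideal unitary $G$ outputs a mixture of $G\rho G^\dagger$ and $\Sigma G\rho G^\dagger\Sigma$. If either the input state or the measurement commutes with $\Sigma$, the statistics are exactly those of perfect gates.

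A benchmark whose sequences contain only the gates (1) must therefore break both parity and exchange symmetry, in both preparation and measurement. The $Z_1Z_2$ blind spot was noted in Ref. [1].

The same example bounds the cost of any protocol. One use of Eq. (13) can be simulated with one toss of a coin of bias $f$, so relative precision $\eta$ requires $\Omega(\eta^{-2}\epsilon^{-1})$ gates. At fixed confidence, Result 3 attains this statistical scaling when $\bar\epsilon=O(\epsilon)$ and $m=O(1/\epsilon)$.

### C. Calibrations

Equation (7) quantifies the effect of imperfect phase calibration. At $\theta=\pi/2$, the four derivatives are the residual $Z$ phases to first order. If each is below $10^{-3}$ in magnitude, the total bias at $r=2.6\times10^{-4}$ is below 4.3%.

## IV. Conclusion

Sequences of MS gates with one shared random phase determine the infidelity of the native gate up to a second-order correction. Compared with SLERB, RPB needs no assumption of symmetric errors or of equal leakage and seepage, and it extrapolates no decay. Compared with character and lifted RB, its guarantee applies to one MS gate of any angle up to $\pi/2$, with no compilation step.

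The analysis assumes stationary Markovian noise within the qubit levels, so it does not cover motional memory or loss to other atomic states. We have not evaluated the constants in Result 3 or the threshold in Result 2(iii). Existing SLERB data lack the settings in Table I, so our bounds do not certify previously published error rates.

---

# Supplementary Information

## S1. Definitions and error decomposition

For superoperators, set $\langle\mathcal X,\mathcal Y\rangle=\operatorname{Tr}(\mathcal X^\dagger\mathcal Y)/16$, with norm $\|\cdot\|$. The identity $\mathcal I$ has norm 1. The largest singular value obeys $\|\mathcal X\|_\infty\le4\|\mathcal X\|$. Let $\mathfrak H$ be the space of commutator maps $[H,\cdot]$. Both $\mathfrak H$ and $\mathfrak H^\perp$ are preserved by taking adjoints and by conjugation with unitary channels.

We first make quantitative the standard separation of coherent and incoherent errors in the process matrix [19]. Let $\Lambda$ be one channel with process infidelity $e$. In the Pauli basis,

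$$\Lambda(\rho)=\sum_{j,k=0}^{15}\chi_{jk}P_j\rho P_k,\qquad\chi\ge0,\quad\operatorname{Tr}\chi=1,\quad\chi_{00}=1-e .$$

The maps $\rho\mapsto P_j\rho P_k$ are orthonormal. Hence $\|\Lambda\|^2=\operatorname{Tr}\chi^2\le1$, and

$$\|\Lambda-\mathcal I\|^2=\operatorname{Tr}\chi^2-2(1-e)+1\le2e.\tag{S1}$$

For $j\ge1$ write $\chi_{j0}=a_j-ih_j$ with $a_j,h_j$ real, and put $H=\sum_jh_jP_j$. Then

$$\Lambda=\mathcal I+\mathcal H+\mathcal D,\qquad \mathcal H=-i[H,\cdot],\qquad\mathcal D\perp\mathfrak H .$$

Trace preservation gives $2\sum_ja_jP_j=e-E$, where $E=\sum_{j,k\ge1}\chi_{jk}P_kP_j$ is positive with trace $4e$. Therefore

$$\sum_ja_j^2=\frac{\operatorname{Tr}E^2-4e^2}{16}\le\frac34e^2 .$$

The block of $\chi$ with $j,k\ge1$ is positive with trace $e$, so its squared Frobenius norm is at most $e^2$. Adding the contributions to $\mathcal D$,

$$\|\mathcal D\|^2\le e^2+\tfrac32e^2+e^2=\tfrac72e^2 .\tag{S2}$$

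By Eq. (S1), $\|\mathcal H\|^2=2\sum_jh_j^2\le2e$. The norm $\|\mathcal H\|_\infty$ is the spectral width of $H$, which is at most $\sqrt{2\operatorname{Tr}H^2}\le\sqrt{8e}$.

Apply these bounds to each $\Lambda_\phi$ and average. Concavity of the square root and $\sqrt\epsilon\le\Delta/25\le0.04$ give

$$\mathbb E\|\Lambda_\phi-\mathcal I\|_\infty\le\sqrt{8\epsilon}+4\sqrt{3.5}\,\epsilon\le\delta\equiv3.13\sqrt\epsilon\le0.1252\,\Delta .\tag{S3}$$

As in Refs. [12,13], define transfer operators that act on superoperators:

$$\mathsf T\mathcal X=\mathbb E\,\tilde{\mathcal U}_\phi\mathcal X\mathcal U_\phi^\dagger,\qquad \mathsf T_0\mathcal X=\mathbb E\,\mathcal U_\phi\mathcal X\mathcal U_\phi^\dagger,\qquad\mathsf V=\mathsf T-\mathsf T_0 .$$

In the induced norm, $\|\mathsf V\|\le\delta$. Also, $\mathsf T^n\mathcal X$ is the average of $\tilde{\mathcal G}\mathcal X\mathcal G^\dagger$, where $\tilde{\mathcal G}$ and $\mathcal G$ are the noisy and ideal channels of an $n$-gate sequence. Since $\|\tilde{\mathcal G}\|_\infty\le4$, we have $\|\mathsf T^n\|\le4$ for all $n$.

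## S2. Irreducible representations and the ideal spectrum

All gates lie in the group

$$\mathbb G=\{g\oplus e^{-it}\oplus e^{it}:g\in SU(2),\ t\in\mathbb R\}.$$

So do the rotations $R_\phi$. Label the irreps $D^J(g)e^{-i\kappa t}$ by $(J,\kappa)$. The two-qubit operators decompose into

- three copies of $(0,0)$;
- one copy of $(1,0)$;
- one copy each of $(0,2)$ and $(0,-2)$;
- two copies each of $(\tfrac12,1)$ and $(\tfrac12,-1)$.

This matches the decomposition found in Ref. [1] for the finite SLERB group.

Let $\mathfrak C$ be the algebra of superoperators that commute with $\mathbb G$. The orthogonal projector $\Pi$ onto $\mathfrak C$ is the twirl over $\mathbb G$. It does not increase $\|\cdot\|_\infty$, and $\Pi(\mathcal X\mathcal C)=\Pi(\mathcal X)\mathcal C$ for $\mathcal C\in\mathfrak C$. Put $\Pi^\perp=1-\Pi$.

Superoperators form a fourfold tensor product of the self-dual representation $(\tfrac12,0)\oplus(0,1)\oplus(0,-1)$. Their irreps therefore satisfy $2J+|\kappa|\le4$ and $2J\equiv\kappa\pmod 2$.

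Within an irrep, averaging over $\phi$ removes all matrix elements between different magnetic numbers $M$. Thus $\mathsf T_0$ is normal, with eigenvalues $z=e^{-i\kappa\theta/2}d^J_{MM}(\theta)$. The Wigner functions are as follows.

| $J$ | $d^J_{MM}$, starting from $M=J$ |
|---|---|
| $0$ | $1$ |
| $1/2$ | $c$ |
| $1$ | $c^2,\quad 2c^2-1$ |
| $3/2$ | $c^3,\quad c(3c^2-2)$ |
| $2$ | $c^4,\quad c^2(4c^2-3),\quad 1-6c^2s^2$ |

Since $\tfrac12\le c^2<1$, the eigenvalues on $\mathfrak C^\perp$ fall into three cases.

- For $J\ge1$, the table gives $|z|\le c^2$.
- For $J=\tfrac12$, we have $\kappa=\pm1,\pm3$, so $|z|=c$ and $\operatorname{Re}z\le c^2$.
- For $J=0$, we have $\kappa=\pm2,\pm4$, so $|z|=1$ and $\operatorname{Re}z\le2c^2-1$.

In each case $\operatorname{Re}z\le c^2$ and $|1+z|^2\le1+3c^2$. It follows that

$$|1-z|\ge s^2,\qquad \tfrac12|1+z|\le1-\tfrac38s^2 .\tag{S4}$$

Superoperators that commute with all $\mathcal R_\phi$ have $M=0$, and hence integer $J$. For them the table gives $\operatorname{Re}z\le1-2s^2$ on $\mathfrak C^\perp$.

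Let $\mathfrak X$ be the real space of Hermiticity-preserving superoperators in $\mathfrak C^\perp$. For covariant noise, restrict $\mathfrak X$ further to $M=0$. In both cases

$$\mathsf N=(1-\mathsf T_0)^{-1}\quad\text{has norm at most }1/\Delta\text{ on }\mathfrak X.\tag{S5}$$

## S3. Derivation of the decay model

**The slow subspace.** For $\mathcal Y\in\mathfrak X$, define

$$\mathcal Q(\mathcal Y)=\mathcal I+\Pi\mathsf V(\mathcal I+\mathcal Y),\qquad
\mathcal E(\mathcal Y)=\Pi^\perp\mathsf V\mathcal Y-\mathcal Y\,[\mathcal Q(\mathcal Y)-\mathcal I],$$

and consider the equation

$$\mathcal Y=\mathsf N\big[\Pi^\perp\mathsf V\mathcal I+\mathcal E(\mathcal Y)\big].\tag{S6}$$

Its right side lies in $\mathfrak X$. Indeed, every term is Hermiticity-preserving, and $\mathfrak C^\perp\mathfrak C\subseteq\mathfrak C^\perp$. For covariant noise, $\mathsf V$ also preserves the algebra of $M=0$ superoperators.

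Put $b=\|\Pi^\perp\mathsf V\mathcal I\|$, which is at most $\sqrt{2\epsilon}$ by Eq. (S1). Put $y=1.42\,b/\Delta\le0.0804$. For $\|\mathcal Y\|\le y$,

$$\|\mathcal Q-\mathcal I\|_\infty\le\delta(1+4y)\le4.14\sqrt\epsilon\le0.166\,\Delta,\qquad\|\mathcal E\|\le2.322\,\delta y.\tag{S7}$$

The right side of Eq. (S6) then has norm at most $b/\Delta+0.291y\le y$. By Brouwer's fixed-point theorem, there is a solution with $\|\mathcal Y\|\le y$.

Fix this solution and set $\mathcal L=\mathcal I+\mathcal Y$, which is invertible because $\|\mathcal Y\|_\infty<1$. Applying $1-\mathsf T_0$ to Eq. (S6) and rearranging gives $\mathsf T\mathcal L=\mathcal L\mathcal Q$. Hence

$$\mathsf T(\mathcal L\mathcal C)=\mathcal L\mathcal Q\mathcal C\qquad\text{for all }\mathcal C\in\mathfrak C.\tag{S8}$$

**Removing the other modes.** Averaging over the random length replaces $\mathsf T^n$ by $\mathsf T^l\mathsf K^m$, where $\mathsf K=(1+\mathsf T)/2$. Let $\lambda=1-3s^2/16$.

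By Eq. (S4), the circle $|z|=\lambda$ is at distance at least $3s^2/16$ from the spectrum of the normal operator $(1+\mathsf T_0)/2$. The perturbation $\mathsf V/2$ has norm at most $0.1252s^2$. As the perturbation is switched on continuously, the resolvent on the circle therefore stays below $17/s^2$.

Let $\mathsf P$ be the spectral projector of $\mathsf K$ for eigenvalues outside the circle. By continuity its rank is $\dim\mathfrak C$, and the Cauchy integral over the circle gives

$$\|\mathsf K^m(1-\mathsf P)\|\le17\lambda^m/s^2 .\tag{S9}$$

By Eqs. (S7) and (S8), the eigenvalues of $\mathsf K$ on $\mathcal L\mathfrak C$ have modulus at least $1-0.166s^2>\lambda$. Comparing dimensions shows that the range of $\mathsf P$ is exactly $\mathcal L\mathfrak C$.

**The signals.** Let $\tau_z=(Z_1+Z_2)/2$, and define the operators

$$F_0=\tfrac12 \mathbb 1,\qquad F_1=\tau_z/\sqrt2,\qquad F_2=|\Psi^+\rangle\langle\Psi^-|,\qquad F_3=|\Phi^+\rangle\langle\Psi^+| .$$

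Each has unit Hilbert–Schmidt norm and lies in one irreducible subspace. Equation (1) shows that the weights in Table I are $w_\nu=\langle\!\langle F_\nu|\mathcal G^\dagger|F_\nu\rangle\!\rangle$.

Let $\rho_j$ and $O_i$ be the actual, noisy states and observables, with $-1\le O_i\le1$. With $\mathcal X_j=|\rho_j\rangle\!\rangle\langle\!\langle F_\nu|$,

$$[S_\nu(l)]_{ij}=\langle\!\langle O_i|\,(\mathsf T^l\mathsf K^m\mathcal X_j)\,|F_\nu\rangle\!\rangle .$$

We have $\|\mathcal X_j\|\le\tfrac14$, and $O_i$ has Hilbert–Schmidt norm at most 2. The component $(1-\mathsf P)\mathcal X_j$ thus contributes at most $2\cdot4\cdot4\cdot(17\lambda^m/s^2)\cdot\tfrac14=\zeta_m$.

For the other component, write $\mathsf K^m\mathsf P\mathcal X_j=\mathcal L\mathcal C_j$ with $\mathcal C_j\in\mathfrak C$. It contributes $\langle\!\langle O_i|\mathcal L\mathcal Q^l\mathcal C_j|F_\nu\rangle\!\rangle$.

By Schur's lemma, the space $\mathfrak C|F_\nu\rangle\!\rangle$ has dimension $3,1,1,2$ for $\nu=0,1,2,3$. Choose an orthonormal basis of it. Let $Q_\nu$ be the restriction of $\mathcal Q$ to this space, let $A_\nu$ have rows $\langle\!\langle O_i|\mathcal L$, and let $B_\nu$ have columns $\mathcal C_j|F_\nu\rangle\!\rangle$. This proves Result 1.

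Because $\mathcal Q$ preserves Hermiticity, its traces on conjugate irreps are complex conjugates. Counting the irrep dimensions turns Eq. (5) into

$$\epsilon_Q=1-\langle\mathcal I,\mathcal Q\rangle .\tag{S10}$$

**Ideal signals.** Without noise $\mathsf P=\Pi$, so $A_\nu B_\nu$ is a Haar average over $\mathbb G$.

In sector 0, the three preparations have populations $(1,0,0)$, $(0,\tfrac12,\tfrac12)$ and $(\tfrac12,\tfrac12,0)$ in the three blocks of Eq. (1). The observables have block averages $(1,1,1)$, $(1,-1,-1)$ and $(0,1,-1)$.

In the other sectors, observable $i$ has expectation $\delta_{ij}\operatorname{Re}w_\nu$ for preparation $j$. For sector 3, this follows from

$$|{+\pm}\rangle=\frac{|\Phi^\pm\rangle\pm|\Psi^\pm\rangle}{\sqrt2},\qquad \frac{X_1\pm X_2}{2}=\pm\big(|\Phi^\pm\rangle\langle\Psi^\pm|+\text{h.c.}\big).$$

The Haar averages of $w_\nu\operatorname{Re}w_\nu$ are $\tfrac13$, $\tfrac12$ and $\tfrac14$. Together these give Eq. (11).

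## S4. Relating the decays to the fidelity

Since $\langle\mathcal I,\mathsf V\mathcal I\rangle=-\epsilon$, Eq. (S10) gives the exact relation

$$\epsilon_Q=\epsilon-\langle\mathsf V^\dagger\mathcal I,\mathcal Y\rangle .\tag{S11}$$

The decomposition in Sec. S1 yields

$$\mathsf V\mathcal I=\mathbb E(\mathcal H_\phi+\mathcal D_\phi),\qquad \mathsf V^\dagger\mathcal I=\mathbb E\,\mathcal U_\phi^\dagger(-\mathcal H_\phi+\mathcal D_\phi^\dagger)\,\mathcal U_\phi .$$

Both have norm at most $\sqrt{2\epsilon}$, and their parts in $\mathfrak H^\perp$ have norm at most $\sqrt{3.5}\,\epsilon$. Define

$$\mathcal H_{\rm out}=\Pi^\perp\mathbb E\mathcal H_\phi,\qquad\mathcal H_{\rm in}=\Pi^\perp\mathbb E\,\mathcal U_\phi^\dagger\mathcal H_\phi\mathcal U_\phi,$$

$$x=\|\mathcal H_{\rm out}\|,\qquad\Gamma=\langle\mathcal H_{\rm in},\mathsf N\mathcal H_{\rm out}\rangle .$$

Now substitute Eq. (S6) into Eq. (S11). The operator $\mathsf N\Pi^\perp$ preserves both $\mathfrak H$ and $\mathfrak H^\perp$. The cross terms between $\mathcal H$ and $\mathcal D$, which could otherwise be of order $\epsilon^{3/2}$, therefore vanish. Three terms remain.

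- The term with two Hamiltonian parts equals $\Gamma$.
- The term with two $\mathcal D$ parts has modulus at most $3.5\epsilon^2/\Delta$.
- By Eq. (S7), the term containing $\mathcal E$ has modulus at most $\sqrt{2\epsilon}\cdot2.322\,\delta y/\Delta\le14.6\,\epsilon b/\Delta^2$.

Using $b\le x+\sqrt{3.5}\,\epsilon$ and $\Delta\le1$, we obtain a bound for all noise that obeys Eq. (3):

$$|\epsilon_Q-\epsilon-\Gamma|\le\frac{15\,x\epsilon+31\,\epsilon^2}{\Delta^2}.\tag{S12}$$

## S5. Covariant noise

For covariant noise, $\mathbb E\mathcal H_\phi$ is the $M=0$ part of $\mathcal H_0$. The traceless Hamiltonians with $M=0$ are spanned by $Z_1Z_2$, $\tau_z$ and the Pauli operators $\mu_x,\mu_y,\mu_z$ of the odd subspace, where $\mu_z=(Z_1-Z_2)/2$.

Write $\mathcal Z_H=-i[H,\cdot]$. The generators of $Z_1Z_2$ and $\mu_x$ lie in $\mathfrak C$. The generators $\mathcal Z_{\tau_z},\mathcal Z_{\mu_y},\mathcal Z_{\mu_z}$ are orthonormal and lie in $\mathfrak C^\perp$. Thus $\mathcal H_{\rm out}$ is the projection of $\mathcal H_0$ onto the span of these three.

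Differentiating Eq. (2) gives

$$\alpha_{\rm out}=\langle\mathcal Z_{\tau_z},\mathcal H_0\rangle,\qquad\alpha_{\rm in}=\langle\mathcal Z_{U_0\tau_zU_0^\dagger},\mathcal H_0\rangle,$$

and the same formulas hold for $\beta$ with $\mu_z$ in place of $\tau_z$.

Now $U_0\mu_zU_0^\dagger=\mu_z\cos\theta-\mu_y\sin\theta$, and $\sin\theta\neq0$. A phase-calibrated gate therefore has $\mathcal H_{\rm out}=0$, so that $x=\Gamma=0$. Equation (S12) then proves Result 2(i).

At $\theta=\pi/2$ the same formulas give $x^2=\alpha_{\rm out}^2+\beta_{\rm in}^2+\beta_{\rm out}^2$. There are two contributions to $\Gamma$.

- Along $\mathcal Z_{\tau_z}$, the eigenvalue of $\mathsf T_0$ is $\cos\theta=0$. The components of $\mathcal H_{\rm in}$ and $\mathcal H_{\rm out}$ are $\alpha_{\rm in}$ and $\alpha_{\rm out}$, so this direction contributes $\alpha_{\rm in}\alpha_{\rm out}$.
- On the plane of $\mathcal Z_{\mu_y}$ and $\mathcal Z_{\mu_z}$, the operator $\mathsf T_0$ is a quarter turn $\mathsf J$, and $\mathsf N=(1+\mathsf J)/2$. If $\mathcal H_{\rm out}$ has component $v$ in this plane, then $\mathcal H_{\rm in}$ has component $-\mathsf Jv$. The plane contributes $-\|v\|^2/2=-(\beta_{\rm in}^2+\beta_{\rm out}^2)/2$.

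Inserting these in Eq. (S12) proves Result 2(ii).

## S6. Arbitrary dependence on the phase

Implicit constants in this section depend only on $\theta$. Take $\mathcal Z\in\mathfrak H\cap\mathfrak X$ with $\|\mathcal Z\|\le2\sqrt{2\epsilon}/\Delta$. Then $\mathcal W=e^{\mathcal Z}$ is a unitary channel, and conjugating by it keeps covariant noise covariant. The gates $\mathcal W^\dagger\tilde{\mathcal U}_\phi\mathcal W$ have mean error channel

$$\mathcal W^\dagger\,\mathsf T\mathcal W=\mathcal I+\mathsf V\mathcal I-(1-\mathsf T_0)\mathcal Z+O(\epsilon).$$

Projecting onto $\mathfrak H\cap\mathfrak X$ gives

$$\mathcal H_{\rm out}(\mathcal Z)=\mathcal H_{\rm out}-(1-\mathsf T_0)\mathcal Z+O(\epsilon).$$

The continuous map $\mathcal Z\mapsto\mathcal Z+\mathsf N\mathcal H_{\rm out}(\mathcal Z)$ thus takes values of norm at most $\sqrt{2\epsilon}/\Delta+O(\epsilon)$. For small $\epsilon$ it maps the ball into itself, so it has a fixed point. There $\mathcal H_{\rm out}(\mathcal Z)=0$.

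Because $\mathsf T_0\mathcal I=\mathsf T_0^\dagger\mathcal I=\mathcal I$, the infidelity in this frame is

$$\epsilon_W=\langle\mathcal W-\mathcal I,(1-\mathsf T_0)(\mathcal W-\mathcal I)\rangle-\langle\mathcal W,\mathsf V\mathcal W\rangle=O(\epsilon).$$

For small $\epsilon$ it obeys Eq. (3), so Eq. (S12) applies to the conjugated gates with $x=\Gamma=0$.

It remains to show that $\epsilon_Q$ is the same in both frames. The new transfer operator is $\mathcal X\mapsto\mathcal W^\dagger\mathsf T(\mathcal W\mathcal X)$, so its slow subspace is $\mathcal W^\dagger\mathcal L\mathfrak C$. Denote the new solutions of Sec. S3 by $\mathcal L'$ and $\mathcal Q'$. Then $\mathcal W\mathcal L'=\mathcal L\mathcal C$ for some $\mathcal C\in\mathfrak C$, which is invertible because $\mathcal L'$ is.

Applying $\mathsf T$ gives $\mathcal L\mathcal C\mathcal Q'=\mathcal L\mathcal Q\mathcal C$. Hence $\mathcal Q'=\mathcal C^{-1}\mathcal Q\mathcal C$ has the same trace as $\mathcal Q$. This proves Result 2(iii).

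## S7. SPAM and statistical errors

Implicit constants now depend only on $\theta$ and $\sigma$.

**Sampling.** The estimator uses 45 complex means of variables with modulus at most 1. With $N$ shots, Hoeffding's inequality bounds the probability that a given mean errs by more than $\xi$ by $4e^{-N\xi^2/4}$. With probability at least $1-p$, every entry of $\hat S_\nu(l)$ is therefore within $2\xi$ of the corresponding entry of $A_\nu Q_\nu^lB_\nu$.

**Removing SPAM.** The matrices $A_\nu$ and $B_\nu$ are bounded, because $\|\mathcal L\|_\infty<2$, $\|\mathsf K^m\|\le4$ and $\|\mathsf P\|\le1+17/s^2$. For small $\xi_0$, the smallest singular value of $A_\nu B_\nu$ is at least $\sigma/2$. Both $A_\nu^{-1}$ and $B_\nu^{-1}$ are then bounded. Since the signals are bounded, so is $Q_\nu^l$, uniformly in $l$. It follows that

$$M_\nu(l)=A_\nu\big[Q_\nu^l+O(\xi)\big]A_\nu^{-1}.\tag{S13}$$

Equation (9) is invariant under similarity transformations, so we may drop $A_\nu$.

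**Long sequences.** By Eq. (S8), every eigenvalue $q$ of $\mathcal Q$ is an eigenvalue of $\mathsf T$. The powers of $\mathsf T$ are bounded, so $|q|\le1$. The sixteen numbers $1-\operatorname{Re}q$ are thus nonnegative, and they sum to $16\epsilon_Q$.

Equation (S11) gives $\epsilon_Q\le\epsilon+\sqrt{2\epsilon}\,y\le4\epsilon/\Delta$. Hence

$$|\det Q_\nu|\ge1-16\epsilon_Q\ge1-64\bar\epsilon/\Delta>0.89 .$$

Since $l_2=O(1/\bar\epsilon)$, the determinant of $Q_\nu^{l_2}$ is bounded away from zero. Equation (S13) then gives

$$l_2^{-1}\ln|\det M_\nu(l_2)|=\ln|\det Q_\nu|+O(\xi\bar\epsilon).\tag{S14}$$

**Short sequences.** Let $K=\operatorname{Log}Q_\nu$. Equation (S7) and the logarithm series give $\|K\|_\infty\le5\sqrt{\bar\epsilon}$. Therefore $\|l_1K\|_\infty\le5/8<\ln2$, which implies

$$\operatorname{Log}Q_\nu^{l_1}=l_1K,\qquad\|Q_\nu^{l_1}-1\|_\infty<0.87 .$$

The logarithm is Lipschitz on the ball of radius 0.9 about the identity. So $K_\nu=K+O(\xi\sqrt{\bar\epsilon})$.

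The function $\operatorname{Tr}(e^K-K)$ has gradient $e^K-1$, which is $O(\sqrt{\bar\epsilon})$ along the segment from $K$ to $K_\nu$. Consequently

$$\operatorname{Re}\operatorname{Tr}(e^{K_\nu}-K_\nu)=\operatorname{Re}\operatorname{Tr}Q_\nu-\ln|\det Q_\nu|+O(\xi\bar\epsilon).\tag{S15}$$

Adding Eqs. (S14) and (S15) cancels the determinant. Summing over $\nu$ with the weights $d_\nu$ gives Eq. (10), which proves Result 3.
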